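\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\title{A short proof of the solution representation\\ for multipoint boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelloni and Smith represented the solution of a linear evolution PDE with multipoint conditions by contour integrals. The integrands are determined by a large linear system, which they solved for equations of order two and three. We give a short proof of their theorem. The representation is Fourier inversion in time, and the system telescopes to a single $n\times n$ equation, which gives explicit formulae at every order $n$.

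The one estimate in the proof also yields their theorem on the heat equation, and extends it to dissipative equations of any even order.
\end{abstract}

\section{Introduction}

Some models of diffusion come with side conditions that tie the values of the solution at the ends of an interval to its values inside. A standard example, solved in~\cite{BIS}, is the heat equation with the three-point conditions
\begin{equation}\label{eq:three}
q(0,t)-\kappa_0\,q(\tfrac12,t)=g_0(t),\qquad q(1,t)-\kappa_1\,q(\tfrac12,t)=g_1(t).
\end{equation}
Pelloni and Smith~\cite{PS} adapted the Fokas transform method~\cite{Fok} to the equation $\partial_tq+a(-i\partial_x)^nq=0$ with $n$ general conditions linking $m+1$ points. Later work has treated weighted integral conditions for the heat and Airy equations~\cite{MS,NS}. Multipoint and interface problems of any order have also been solved by means of a transform pair built from the adjoint operator~\cite{ABS}.

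\medskip
Our purpose is to give a short proof of the main result of~\cite{PS}, which is theorem~1.1 there. We prove it in the following form.

\begin{thm}\label{thm:main}
Let $q$ be a solution of the multipoint problem~\eqref{eq:problem}, and let $0<x<1$, $0<t<\tau\leq T$ and $R\geq0$. Define $\hat q_0$ and $f_k^r$ by~\eqref{eq:notation}, and $D_R^\pm$ by~\eqref{eq:D}.
\begin{enumerate}
\item[\textup{(a)}] The solution has the representation
\begin{multline}\label{eq:rep}
2\pi q(x,t)=\int_{\R}\re^{i\la x-a\la^nt}\hat q_0(\la)\D\la
-\int_{\partial D_R^+}\re^{i\la x-a\la^nt}\sum_{k=0}^{n-1}f_k^0(\la)\D\la\\
-\int_{\partial D_R^-}\re^{i\la(x-1)-a\la^nt}\sum_{k=0}^{n-1}f_k^m(\la)\D\la.
\end{multline}
\item[\textup{(b)}] For $\la\neq0$ the functions $f_k^r$, written in the coordinates~\eqref{eq:X}, satisfy the linear system~\eqref{eq:system}.
\item[\textup{(c)}] For every $n$, wherever this system is nonsingular, its solution is given explicitly by lemma~\ref{lem:solve}. For $n=2$ and $n=3$ the formulae are those of~\cite[lemmas~5.1 and~6.1]{PS}.
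\end{enumerate}
\end{thm}

The theorem in~\cite{PS} is the case $\tau=T$, with (c) restricted to $n=2,3$. There, (a) is obtained by Fourier inversion in $x$ followed by contour deformations, which rely on the decay of the transformed boundary values. For (c), the solution is written down and then verified, by a separate and lengthy rearrangement of multiple sums for each of the two orders. We proceed differently at both points.
\begin{itemize}
\item We invert in $t$. Each term to be discarded then carries a factor $\re^{a\la^n\sigma}$ with $\sigma\neq0$, so that it only has to be bounded, and the bound is immediate. No asymptotic estimate of the boundary values is needed.
\item We sum the difference equations in the system. This leaves one $n\times n$ equation, whatever the number of points, and the formulae of~\cite{PS} are Cramer's rule for that equation.
\end{itemize}

The ingredients have precedents. The global relation, its symmetries and the system~\eqref{eq:system} come from~\cite{Fok,PS}. An $n\times n$ reduction was known for $m=1$~\cite{Smi,FS}, and was anticipated for $m>1$ in~\cite{PS}. Ours is in essence variation of parameters, as used for ordinary differential operators by Birkhoff~\cite{Bir}, and for multipoint conditions by Wilder~\cite{Wil} and Tamarkin~\cite{Tam}. The Fokas method is compared with the Laplace transform in time in~\cite[appendix~C]{FP}. Inversion in time along $\partial D_R$ has been used to express interface and boundary values~\cite{SD,MS}; here we use it at an arbitrary point. From Miller and Smith~\cite{MS} we also take the global relation with a variable endpoint and, in section~\ref{sec:effective}, the use of the decay of $\re^{i\la x}$ to control a term that does not itself decay.

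\medskip
Section~\ref{sec:problem} fixes the problem and the contours. Part~(a) is proved in section~\ref{sec:transform}, and parts~(b) and~(c) in section~\ref{sec:DtN}, using only Cauchy's theorem, Fourier inversion and Cramer's rule. Section~\ref{sec:effective} and the appendix are not needed for theorem~\ref{thm:main}. They recover and extend the other principal result of~\cite{PS}, a formula for the solution of the heat equation in terms of the data alone.

\section{Formulation of the problem}\label{sec:problem}

Fix integers $n\geq2$ and $m\geq1$, a time $T>0$, points $0=\eta_0<\eta_1<\dots<\eta_m=1$, and complex numbers $b^r_{k\nu}$ and $a$, with $|a|=1$. The problem is
\begin{subequations}\label{eq:problem}
\begin{align}
\partial_tq+a(-i\partial_x)^nq&=0, && (x,t)\in(0,1)\times(0,T),\label{eq:PDE}\\
q(x,0)&=q_0(x), && x\in[0,1],\\
\sum_{r=0}^m\sum_{k=0}^{n-1}b^r_{k\nu}\,\partial_x^kq(\eta_r,t)&=g_\nu(t), && t\in[0,T],\quad \nu=0,\dots,n-1.\label{eq:MC}
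\end{align}
\end{subequations}
As in~\cite{PS}, we assume that a solution exists. We require only that $q,\partial_xq,\dots,\partial_x^{n-1}q$ be continuous on $[0,1]\times[0,T]$, and that $\partial_tq$ and $\partial_x^nq$ be continuous in its interior. The cases of interest are $\Re a\geq0$ for even $n$ and $a=\pm i$ for odd $n$, but the proof of theorem~\ref{thm:main} makes no use of this restriction.

With $\C^\pm=\{\pm\Im\la>0\}$, put
\begin{equation}\label{eq:D}
D_R=\{\la\in\C:|\la|>R,\ \Re(a\la^n)<0\},\qquad D_R^\pm=D_R\cap\C^\pm .
\end{equation}
Boundaries are positively oriented. In any identity between integrals over unbounded contours, all contours are cut off at $|\la|=\rho$, and the assertion is that the two sides differ by $o(1)$ as $\rho\to\infty$. Convergence of the individual integrals in~\eqref{eq:rep} is treated in remark~\ref{rmk:conv}.

\section{The Fokas transform}\label{sec:transform}

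\subsection{The global relation}

Fix $\tau\in(0,T]$, and write $q_\tau=q(\cdot,\tau)$ and $\alpha=\re^{2\pi i/n}$. For $0\leq k\leq n-1$ define
\begin{equation}\label{eq:notation}
\begin{gathered}
c_k(\la)=ia(-i)^k\la^{n-1-k},\qquad
f_k(x,\la)=c_k(\la)\int_0^\tau\re^{a\la^nt'}\partial_x^kq(x,t')\D t',\qquad
f_k^r(\la)=f_k(\eta_r,\la),\\
\Phi(x,\la)=\sum_{k=0}^{n-1}f_k(x,\la),\qquad
\hat q_0(\la)=\int_0^1\re^{-i\la\xi}q_0(\xi)\D\xi .
\end{gathered}
\end{equation}
All these functions are entire in $\la$. We need two facts about them. The first is the evident symmetry
\begin{equation}\label{eq:sym}
f_k(x,\alpha\la)=\alpha^{-k-1}f_k(x,\la).
\end{equation}
For the second, note that $(\partial_x-i\la)\sum_kc_k\partial_x^k=a\la^n-a(-i\partial_x)^n$. Hence~\eqref{eq:PDE} can be written as
\[
\partial_t\bigl[\re^{-i\la x+a\la^nt}q\bigr]=\partial_x\Bigl[\re^{-i\la x+a\la^nt}\sum_kc_k\partial_x^kq\Bigr].
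\]
Integrating over a rectangle, exhausted from the inside, gives the \emph{global relation}
\begin{equation}\label{eq:GR}
\re^{-i\la x}\Phi(x,\la)-\re^{-i\la\zeta}\Phi(\zeta,\la)
=\int_\zeta^x\re^{-i\la\xi}\bigl[\re^{a\la^n\tau}q_\tau(\xi)-q_0(\xi)\bigr]\D\xi,
\qquad x,\zeta\in[0,1].
\end{equation}

\subsection{Solution representation via Fourier inversion in time}

The only estimate we use is Jordan's lemma in the variable $\la^n$.

\begin{lem}\label{lem:jordan}
Let $S=\{|\la|>R,\ \theta_1<\arg\la<\theta_2\}$, and let $\sigma\neq0$ be real, with $\sigma\Re(a\la^n)\leq0$ on $S$. If $G$ is analytic and bounded on $\overline S$, then $\int_{\partial S}\re^{a\la^n\sigma}G(\la)\D\la=0$.
\end{lem}

\begin{proof}
By Cauchy's theorem it suffices to estimate the integral over the arc $|\la|=\rho$ in $S$. Its modulus is at most $\sup|G|$ times
\[
\int_0^{2\pi}\re^{-|\sigma|\rho^n|\cos(n\theta+\arg a)|}\rho\D\theta
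=4\rho\int_0^{\pi/2}\re^{-|\sigma|\rho^n\sin\theta}\D\theta
\leq\frac{2\pi}{|\sigma|\rho^{n-1}}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}\textup{(a)}]
The integrands in~\eqref{eq:rep} are entire, so we may take $R=0$. We compute
\[
J=\int_{\partial D_0}\re^{-a\la^nt}\Phi(x,\la)\D\la
\]
in two ways.

The contour is invariant under $\la\mapsto\alpha\la$, and by~\eqref{eq:sym} this substitution multiplies the contribution of $f_k$ by $\alpha^{-k}$. So only $f_0$ contributes. On the boundary of each of the $n$ sectors of $D_0$ put $a\la^n=i\omega$. Then $\omega$ increases from $-\rho^n$ to $\rho^n$, and $c_0(\la)\D\la=-\D\omega/n$. Since $q(x,\cdot)$ is differentiable at $t\in(0,\tau)$, Fourier inversion gives
\[
J=-\int_\R\re^{-i\omega t}\int_0^\tau\re^{i\omega t'}q(x,t')\D t'\D\omega=-2\pi q(x,t).
\]

Next, split $\partial D_0$ into $\partial D_0^+$ and $\partial D_0^-$. On $\partial D_0^\pm$ use~\eqref{eq:GR} with $\zeta=\zeta^\pm$, where $\zeta^+=0$ and $\zeta^-=1$:
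\[
\Phi(x,\la)=\re^{i\la(x-\zeta^\pm)}\Phi(\zeta^\pm,\la)+\re^{a\la^n\tau}G^\pm[q_\tau]-G^\pm[q_0],
\qquad
G^\pm[\phi]=\int_{\zeta^\pm}^x\re^{i\la(x-\xi)}\phi(\xi)\D\xi .
\]
The function $G^\pm[\phi]$ is entire in $\la$ and bounded by $\max|\phi|$ on $\overline{\C^\pm}$. By lemma~\ref{lem:jordan} with $\sigma=\tau-t$, applied to the sectors of $D_0^\pm$, the term in $q_\tau$ contributes nothing to $J$. By the same lemma with $\sigma=-t$, applied to the sectors of $\C^\pm\setminus\overline{D_0}$, we may replace $\int_{\partial D_0^\pm}$ by $\pm\int_\R$ in the term in $q_0$. As $G^+[q_0]-G^-[q_0]=\re^{i\la x}\hat q_0(\la)$, we obtain
\[
J=\sum_\pm\int_{\partial D_0^\pm}\re^{i\la(x-\zeta^\pm)-a\la^nt}\Phi(\zeta^\pm,\la)\D\la-\int_\R\re^{i\la x-a\la^nt}\hat q_0(\la)\D\la .
\]
Equating the two values of $J$ gives~\eqref{eq:rep}.
\end{proof}

\begin{rmk}\label{rmk:conv}
The second and third integrands in~\eqref{eq:rep} decay exponentially on the nonreal rays of their contours. So if $n$ is even and $\Re a>0$, all three integrals converge absolutely. Suppose that $\Re a=0$ and, in keeping with the smoothness assumed in~\cite{PS}, that $q_0$ and the boundary values are $C^2$. Two integrations by parts then write each integrand, on a real ray, as $O(\la^{-2})$ plus finitely many terms $C\la^{-1}\re^{i\la\xi+a\la^n\sigma}$ with $\xi$ real and $\sigma\in\{-t,\tau-t\}$. These terms oscillate, so each integral converges on its own as an improper integral.
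\end{rmk}

\section{The generalised Dirichlet-to-Neumann map}\label{sec:DtN}

Throughout this section $\la\neq0$, vectors are rows, and their components are numbered $0,\dots,n-1$.

\subsection{Formulation of the linear system}

Take as unknowns the vectors $X^0,\dots,X^m$ with components
\begin{equation}\label{eq:X}
X^r_p=\re^{-i\alpha^p\la\eta_r}\Phi(\eta_r,\alpha^p\la)=\re^{-i\alpha^p\la\eta_r}\sum_k\alpha^{-p(k+1)}f_k^r(\la).
\end{equation}
The second equality is~\eqref{eq:sym}. The last sum is a discrete Fourier transform, so
\begin{equation}\label{eq:inv}
f_k^r(\la)=\frac1n\sum_p\alpha^{p(k+1)}\re^{i\alpha^p\la\eta_r}X^r_p .
\end{equation}
The two sums in~\eqref{eq:rep} are $X_0^0$ and $\re^{i\la}X_0^m$. Define vectors $h,y^1,\dots,y^m$ and $n\times n$ matrices $\beta^r=(B^r_{p\nu})$ by
\begin{gather*}
h_\nu=-\frac{a}{i^n}\int_0^\tau\re^{a\la^nt'}g_\nu(t')\D t',\qquad
y^r_p=\int_{\eta_{r-1}}^{\eta_r}\re^{-i\alpha^p\la\xi}\bigl[\re^{a\la^n\tau}q_\tau(\xi)-q_0(\xi)\bigr]\D\xi,\\
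B^r_{p\nu}=\frac1n\,\re^{i\alpha^p\la\eta_r}\sum_kb^r_{k\nu}\,(i\alpha^p\la)^{k+1-n}.
\end{gather*}
The system is
\begin{equation}\label{eq:system}
\sum_{r=0}^mX^r\beta^r=h,\qquad X^r-X^{r-1}=y^r\quad(r=1,\dots,m).
\end{equation}
In~\cite[\S4.2]{PS} it is written as
\[
(X^0,\dots,X^m)\,\mathcal A=(h,y^1,\dots,y^m),\qquad
\mathcal A=\begin{pmatrix}
\beta^0&-I&&\\
\beta^1&I&\ddots&\\
\vdots&&\ddots&-I\\
\beta^m&&&I
\end{pmatrix}.
\]

\begin{proof}[Proof of theorem~\ref{thm:main}\textup{(b)}]
Since $(i\la)^{k+1-n}c_k(\la)=-a/i^n$, the time transform of~\eqref{eq:MC} is $\sum_{r,k}b^r_{k\nu}(i\la)^{k+1-n}f^r_k=h_\nu$. Inserting~\eqref{eq:inv} gives the first equation of~\eqref{eq:system}. The others are~\eqref{eq:GR} with $\alpha^p\la$ in place of $\la$, $\zeta=\eta_{r-1}$ and $x=\eta_r$.
\end{proof}

\subsection{Explicit solution for every order}

Put
\[
M=\sum_{r=0}^m\beta^r,\qquad \Delta=\det M,\qquad L(j,r)=\sum_{l=1}^ry^l-\sum_{l=1}^jy^l .
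\]
Adding the other block rows of $\mathcal A$ to the first turns it into $(M,0,\dots,0)$, so $\det\mathcal A=\Delta$.

Write $B^r_p$ for row $p$ of $\beta^r$. For $\bj=(j_0,\dots,j_{n-1})\in\{0,\dots,m\}^n$, let $\cD(\bj)$ be the determinant with rows $B_0^{j_0},\dots,B_{n-1}^{j_{n-1}}$. Let $\cD_{sp}(\bj)$ be the same determinant with the row $B_s^{j_s}$ replaced by $B_p^{j_s}$, so that $\cD_{ss}=\cD$. Let $H_s$ be the determinant of $M$ with row $s$ replaced by $h$. By linearity in each row, $\Delta=\sum_\bj\cD(\bj)$.

\begin{lem}\label{lem:solve}
If $\Delta\neq0$ then, for arbitrary $h,y^1,\dots,y^m$, the unique solution of~\eqref{eq:system} is
\begin{equation}\label{eq:solution}
X^r=\Bigl(h+\sum_{j=0}^mL(j,r)\beta^j\Bigr)M^{-1}.
\end{equation}
In components,
\begin{equation}\label{eq:components}
\Delta X^r_s=H_s+\sum_\bj\Bigl[\cD(\bj)L_s(j_s,r)+\frac12\sum_{p\neq s}\cD_{sp}(\bj)L_p(j_s,j_p)\Bigr].
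\end{equation}
\end{lem}

\begin{proof}
The difference equations say that $X^j=X^r-L(j,r)$ for all $j$. Substituting into $\sum_jX^j\beta^j=h$ gives~\eqref{eq:solution}.

By Cramer's rule, $\Delta X^r_s$ is the determinant of $M$ with row $s$ replaced by $h+\sum_{j,p}L_p(j,r)B_p^j$. By linearity in each row, it equals
\[
H_s+\sum_\bj\sum_p\cD_{sp}(\bj)L_p(j_s,r).
\]
For $p\neq s$, exchanging $j_s$ and $j_p$ exchanges two rows of $\cD_{sp}(\bj)$. Averaging over this exchange replaces $L_p(j_s,r)$ by $\frac12[L_p(j_s,r)-L_p(j_p,r)]=\frac12L_p(j_s,j_p)$.
\end{proof}

\subsection{The cases $n=2$ and $n=3$}

For $n=2$ write $\bj=(j,k)$, so that $\cD(j,k)=B^j_{00}B^k_{11}-B^k_{10}B^j_{01}$. Formula~\eqref{eq:components} reads
\begin{align*}
\Delta X_0^r&=\sum_j\bigl(B^j_{11}h_0-B^j_{10}h_1\bigr)+\sum_{j,k}\Bigl[\cD(j,k)L_0(j,r)+\tfrac12\bigl(B^j_{10}B^k_{11}-B^k_{10}B^j_{11}\bigr)L_1(j,k)\Bigr],\\
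\Delta X_1^r&=\sum_j\bigl(B^j_{00}h_1-B^j_{01}h_0\bigr)+\sum_{j,k}\Bigl[\cD(j,k)L_1(k,r)-\tfrac12\bigl(B^j_{00}B^k_{01}-B^k_{00}B^j_{01}\bigr)L_0(j,k)\Bigr].
\end{align*}
This is~\cite[lemma~5.1]{PS}, where $L(j,r)$ is written as $\operatorname{sgn}(r-j)\sum_{l=\min\{j,r\}+1}^{\max\{j,r\}}y^l$.

For $n=3$, the sum over $\bj$ in~\eqref{eq:components} is, term for term, the one in~\cite[lemma~6.1(a)]{PS}. Expanding $H_s$ along row $s$, with subscripts taken modulo $3$, gives part~(b) of that lemma:
\[
H_s=\sum_{\nu=0}^2h_\nu\sum_{j,k}\bigl(B^j_{s+1,\nu+1}B^k_{s+2,\nu+2}-B^j_{s+1,\nu+2}B^k_{s+2,\nu+1}\bigr).
\]
This completes the proof of theorem~\ref{thm:main}.

\section{An effective solution representation}\label{sec:effective}

\subsection{Removal of the unknown terms}

The vectors $y^r$ contain the unknown function $q_\tau$. For continuous $\phi$, let $Z^r[\phi]$ be the vector~\eqref{eq:solution} formed with $h=0$ and $y^l_p=\int_{\eta_{l-1}}^{\eta_l}\re^{-i\alpha^p\la\xi}\phi(\xi)\D\xi$. By linearity,
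\begin{equation}\label{eq:split}
X^r_0=\frac{H_0}{\Delta}-Z^r_0[q_0]+\re^{a\la^n\tau}Z^r_0[q_\tau].
\end{equation}
Dropping the last term from~\eqref{eq:rep} would leave a formula in the data alone:
\begin{multline}\label{eq:effective}
2\pi q(x,t)=\int_\R\re^{i\la x-a\la^nt}\hat q_0(\la)\D\la
-\int_{\partial D_R^+}\re^{i\la x-a\la^nt}\Bigl(\frac{H_0}{\Delta}-Z_0^0[q_0]\Bigr)\D\la\\
-\int_{\partial D_R^-}\re^{i\la x-a\la^nt}\Bigl(\frac{H_0}{\Delta}-Z_0^m[q_0]\Bigr)\D\la .
\end{multline}

\begin{prop}\label{prop:drop}
Let $R>0$, and suppose that $\Delta$ has no zeros in $\overline{D_R}$. If $\re^{i\la x}Z_0^0[q_\tau]$ is bounded on $\overline{D_R^+}$ and $\re^{i\la x}Z_0^m[q_\tau]$ is bounded on $\overline{D_R^-}$, then~\eqref{eq:effective} holds.
\end{prop}

\begin{proof}
Insert~\eqref{eq:split} into~\eqref{eq:rep}, and apply lemma~\ref{lem:jordan} with $\sigma=\tau-t$ to the terms in $q_\tau$.
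\end{proof}

For dissipative equations it is enough to know that, for some $K$ and as $\la\to\infty$,
\begin{equation}\label{eq:growth}
Z_0^0[q_\tau]=O(|\la|^K)\ \text{ in }\overline{D_0^+},\qquad
\re^{i\la}Z_0^m[q_\tau]=O(|\la|^K)\ \text{ in }\overline{D_0^-}.
\end{equation}
For even $n$ let $\delta=\cD(0,\dots,0,m,\dots,m)$, with $n/2$ entries of each kind. This determinant involves only the coefficients at the two endpoints. The condition $\delta\not\equiv0$ is a regularity condition of the classical kind~\cite{Bir,Tam}, and for $n=2$ it is the hypothesis of~\cite[lemma~5.2]{PS}. The next lemma is proved in the appendix.

\begin{lem}\label{lem:growth}
If $n$ is even, $\Re a>0$ and $\delta\not\equiv0$, then $\Delta$ has no zeros in $\overline{D_R}$ for large $R$, and~\eqref{eq:growth} holds.
\end{lem}

\begin{thm}[Dissipative equations]\label{thm:heat}
Let $\Re a>0$, and let $q$ solve~\eqref{eq:problem}. Suppose that either
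\begin{enumerate}
\item[\textup{(i)}] $n=2$, $\Delta\not\equiv0$ and~\eqref{eq:growth} holds, or
\item[\textup{(ii)}] $n$ is even and $\delta\not\equiv0$.
\end{enumerate}
Then~\eqref{eq:effective} holds for all large $R$. In particular, in case~\textup{(ii)} the solution is unique.
\end{thm}

\begin{proof}
As $\Re(a\la^n)>0$ for real $\la\neq0$, there is $c>0$ such that $|\Im\la|\geq c|\la|$ on $\overline{D_0}$. Thus $\re^{i\la x}$ decays exponentially in $\overline{D_0^+}$, and $\re^{i\la(x-1)}$ does so in $\overline{D_0^-}$. Hence~\eqref{eq:growth} implies the bounds required in proposition~\ref{prop:drop}, and case~(ii) follows from lemma~\ref{lem:growth}.

In case~(i), $\Delta$ is a finite sum of terms $P_\mu(1/\la)\re^{i\mu\la}$, with distinct real $\mu$ and nonzero polynomials $P_\mu$. The term with least $\mu$ dominates in $\overline{D_0^+}$, and the term with greatest $\mu$ dominates in $\overline{D_0^-}$. So $\Delta$ has no zeros in $\overline{D_R}$ for large $R$.
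\end{proof}

The theorem on the heat equation in~\cite[theorem~5.4]{PS} is case~(i) with $a=1$ and $K=-1$. Case~(ii) dispenses with the asymptotic expansion in~\cite[appendix~B]{PS}, and places no condition on the data $g_\nu$.

\subsection{Example: the three-point conditions~\eqref{eq:three}}

Here $n=m=2$ and $a=1$. The first row of $M$ is
\[
\frac1{2i\la}\bigl(1-\kappa_0\re^{i\la/2},\ \re^{i\la}-\kappa_1\re^{i\la/2}\bigr),
\]
and the second is the same with $-\la$ for $\la$. Therefore
\[
\Delta=\frac{i\sin(\la/2)}{\la^2}\Bigl[\frac{\kappa_0+\kappa_1}2-\cos\frac\la2\Bigr],\qquad \delta=\frac{\re^{-i\la}}{4\la^2}.
\]
The value of $\Delta$ agrees with the $6\times6$ determinant in~\cite[\S5.3]{PS}, and theorem~\ref{thm:heat} applies for all $\kappa_0$ and $\kappa_1$.

\section{Conclusions}

The whole of theorem~\ref{thm:main} follows from the symmetry~\eqref{eq:sym} and the global relation~\eqref{eq:GR}. The number of points affects only the length of the sums in~\eqref{eq:solution}, and no order needs separate treatment. We have not addressed existence of solutions. For dispersive equations, the hypotheses of proposition~\ref{prop:drop} must still be checked for the conditions at hand, as is done for a third order example in~\cite[\S6.2]{PS}.

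\appendix

\section{Appendix: Proof of lemma~\ref{lem:growth}}

Let $S$ be the sector of $D_0$ that lies in $0<\arg\la<2\pi/n$, let $\la\to\infty$ in $\overline S$, and write $\la_p=\alpha^p\la$. For some $c>0$ we have $\Im\la_p\geq c|\la|$ if $p<n/2$, and $\Im\la_p\leq-c|\la|$ if $p\geq n/2$. Put $r_p=0$ in the first case and $r_p=m$ in the second, and let $\zeta_p=\eta_{r_p}$.

Write $B^r_p=\re^{i\la_p\eta_r}P^r_p$, where the entries of the row $P^r_p$ are polynomials in $1/\la$. Let $N$ be the matrix with rows
\[
N_p=\re^{-i\la_p\zeta_p}\sum_rB^r_p=P_p^{r_p}+O(\re^{-\varepsilon|\la|}),
\]
where $\varepsilon>0$. The determinant with rows $P_p^{r_p}$ is $\delta$ times an exponential, and so is a nonzero polynomial in $1/\la$. Hence $N$ is invertible for large $\la$, with $N^{-1}=O(|\la|^K)$ for some $K$. In particular, $\Delta\neq0$.

The vectors $Z^r=Z^r[q_\tau]$ satisfy $\sum_{r,p}Z^r_pB^r_p=0$ and $Z^r_p=Z_p^{r_p}+\int_{\zeta_p}^{\eta_r}\re^{-i\la_p\xi}q_\tau(\xi)\D\xi$. Therefore
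\[
\sum_p\re^{i\la_p\zeta_p}Z_p^{r_p}\,N_p=-\sum_{r,p}P^r_p\int_{\zeta_p}^{\eta_r}\re^{i\la_p(\eta_r-\xi)}q_\tau(\xi)\D\xi=O(1),
\]
because the exponentials under the integrals have modulus at most $1$. Thus $\re^{i\la_p\zeta_p}Z_p^{r_p}=O(|\la|^K)$ for every $p$.

Finally, replacing $\la$ by $\alpha\la$ permutes cyclically the index $p$ in $B^r_p$ and $y^r_p$. So $\Delta(\la_p)=\pm\Delta(\la)$ and $Z_0^r(\la_p)=Z_p^r(\la)$. The sectors $\alpha^pS$ make up $D_0^+$ for $p<n/2$ and $D_0^-$ for $p\geq n/2$, which proves the lemma.\qed

\end{document}
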